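\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\large\bf RING-THEORETIC RECONSTRUCTION OF QUANTUM OBSERVABLES FROM COMMUTATIVE CONTEXTS AND THE GLUING OF CONNECTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the topos-theoretic approach to Quantum Gravity of Zafiris and Mallios, differential forms are defined from the morphism that compares an algebra of observables $A$ with the colimit of its commutative contexts. We compute this morphism. We prove that a unital C*-algebra of real rank zero is presented, as a ring, by its projections and their orthogonality relations if and only if it has no irreducible representation of dimension one or two. This extends Dye's theorem to arbitrary target rings, without boundedness, positivity or lattice operations. For properly infinite von Neumann algebras we prove the corresponding statement for contexts with continuous spectrum. The module of quantum $1$-forms is then $A\otimes_\C\Omega_{\C/\Q}$ in the first case and zero in the second. In both cases it is exactly the obstruction to gluing derivations that are given context by context. The same method recovers the metric connections of a Euclidean vector bundle of rank at least three from its fields of projections.
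\end{abstract}

\section{Prologue}

Topos-theoretic approaches to Quantum Theory describe a non-commutative algebra of observables through its commutative subalgebras, which are regarded as contexts of measurement [1--4]. Zafiris and Mallios [1], building on [2], proposed to formulate gravitational dynamics in the same terms. They form the colimit $\mathbf G(A)$ of the contexts of $A$, take the kernel $J$ of the canonical morphism $\mathbf G(A)\to A$, and define the quantum $1$-forms as $\Omega_A=J/J^2$. Their connections, curvature and field equation all rest on this module. However, neither $\mathbf G(A)$ nor $\Omega_A$ is determined in [1] for any non-commutative algebra, so it is left open what this dynamics contains.

To determine a colimit of algebras, one must describe the compatible families of homomorphisms from the contexts into an \emph{arbitrary} algebra. The results known to us restrict the target. For commutative targets there is the Kochen--Specker obstruction [5, 6]. For normed targets, the theorems of Gleason and of Bunce and Wright extend bounded measures on projections to linear maps [7, 8]; see [9] for measures with idempotent values. Dye's theorem [10] treats maps between projection lattices of von Neumann algebras, and Heunen--Reyes and Hamhalter extended it to AW*-algebras [11, 12]. Certain finite sets of rays are known to be rigid among representations on Hilbert space [13, 14]. Finally, the colimit theorem of [15] takes place among partial algebras, where incompatible observables have no product. The bounded theory cannot be used for the present problem. For example, a discontinuous automorphism of $\C$, applied to the entries of projection matrices, preserves all orthogonality relations and is unbounded. It will turn out that unbounded maps of this kind account for all of $\Omega_A$.

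In this work we remove every restriction on the target. We first show that the orthogonality relations among projections force the whole ring structure of $A$, including its scalars (Theorem 1). This holds for all von Neumann algebras without summands of type I$_1$ or I$_2$, and for the real rank zero C*-algebras that satisfy the analogous, necessary, condition. We next treat observables with continuous spectrum in properly infinite algebras (Theorem 2). We then apply these results to classical connections (Theorem 3), compute $\mathbf G(A)$ and $\Omega_A$ (Theorem 4), and classify the contextual derivations (Theorem 5).

The proof of Theorem 1 adapts two classical ideas. One is Piron's descent on the sphere [16, 17], in the form related to Pitowsky's indeterminacy principle [18]. The other is von Neumann's coordinatization by graphs [19], which was also used in [10, 11]. Coordinatization normally starts from a map that preserves lattice operations. Here an operator-valued descent derives the necessary lattice relations from orthogonality alone.

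\section{An Algebraic Schema of Reconstruction from Contexts}

\subsection{Valuations and the Ring of Quantum Propositions}

All rings are associative and unital, and homomorphisms preserve units. Let $A$ be a $*$-algebra and $B$ a ring. A \emph{valuation} is a map $\mu$ from the projections of $A$ to $B$ such that $\mu(1)=1$ and
\[
\mu(p+q)=\mu(p)+\mu(q),\qquad \mu(p)\mu(q)=0\qquad\text{whenever } pq=0 .
\]
Its values are idempotents, and $\mu(p)\mu(q)=\mu(q)\mu(p)=\mu(p)$ for $p\le q$. Let $U(A)$ be the ring with one generator $[p]$ for each projection, subject only to the relations that make $p\mapsto[p]$ a valuation. There is a canonical homomorphism $U(A)\to A$, $[p]\mapsto p$.

A C*-algebra has \emph{real rank zero} if every self-adjoint element is a limit of self-adjoint elements of finite spectrum. All von Neumann algebras have this property, and it passes to corners [20]. We write $\mathcal O$ for the algebra of germs of smooth real functions at a point of a manifold.

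\begin{theorem}
Let $A$ be a unital C*-algebra of real rank zero. Then $U(A)\to A$ is an isomorphism if and only if $A$ has no irreducible representation of dimension one or two. In that case every valuation, in any ring $B$, extends uniquely to a ring homomorphism $A\to B$. The same conclusion holds for $A=M_n(\mathcal O)$, $n\ge3$.
\end{theorem}

The proof occupies Sections 2.1--2.3. In these sections $A$ is a unital C*-algebra or an algebra $M_n(\mathcal O)$. In the latter case $*$ is transposition, and $\|a\|$ is the operator norm of the value of $a$ at the base point. An \emph{equivalence} from $e$ to $f$ is an element $w$ with $w^*w=e$ and $ww^*=f$. If one exists, we write $e\sim f$.

For a projection $e$ and $x\in(1-e)Ae$, the \emph{graph} of $x$ is the projection
\[
\Gamma(e,x)=(e+x)(e+x^*x)^{-1}(e+x)^*,
\]
where the inverse is taken in $eAe$. It is equivalent to $e$, and it generates the right ideal $(e+x)A$. Inequalities between projections will be checked as inclusions of right ideals. If $ef=0$ and $x\in fAe$, then
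\[
\Gamma(e,x)+\Gamma(f,-x^*)=e+f. \tag{1}
\]
Indeed, the two terms are orthogonal and lie under $e+f$, and their sum fixes $e+x^*x$ and $f+xx^*$.

For $x\in(1-e)Ae$ and real $t$ with $|t|>2\|x\|$, we use the element
\[
b=\tfrac t2\bigl(e+(e-4x^*x/t^2)^{1/2}\bigr),\qquad\text{which satisfies}\quad b^2+x^*x=tb. \tag{2}
\]
It is self-adjoint, is invertible in $eAe$, and commutes with $x^*x$. Suppose that $x\in fAe$ with $ef=0$, and take $t$ to be an integer $m$. Then $y=xb^{-1}$ satisfies $e+y^*y=mb^{-1}$, and therefore
\[
x=m\,f\,\Gamma(e,y)\,e. \tag{3}
\]
Thus $x$ is an integer multiple of a product of three projections.

We call a set of projections a \emph{partial ideal} if it is closed under passing to subprojections and under finite orthogonal sums.

\begin{lemma}
Let $e,e',e''$ be mutually orthogonal equivalent projections, and let $a\in(1-e-e')Ae$. A partial ideal $\mathcal I$ that contains $1-e$ and $\Gamma(e,a)$ contains $1$.
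\end{lemma}

\begin{proof}
We may assume $e\neq0$. Put $S=\{z\in(1-e)Ae:\Gamma(e,z)\in\mathcal I\}$. For a projection $f\le1-e$ we have the rule
\[
z\in S,\quad fz=0\quad\Longrightarrow\quad z+fAe\subseteq S. \tag{4}
\]
This holds because $f\in\mathcal I$ is orthogonal to $\Gamma(e,z)$, and $\Gamma(e,z+y)\le\Gamma(e,z)+f$ for $y\in fAe$.

Let $w$ be an equivalence from $e$ to $e'$, let $|t|>2\|a\|$, and take $b$ from (2) with $x=a$. Rule (4) with $f=e'$ gives $z=a+wb\in S$. Now put $r=1-e-e'$ and $c=-wb^{-1}a^*$. Since $(r+c)^*z=0$, rule (4) applies with $f=\Gamma(r,c)$. Hence $S$ contains $z-(r+c)a=w(b+b^{-1}a^*a)$. By (2) this says that
\[
tw\in S\qquad\text{for all real $t$ with } |t|>2\|a\|. \tag{5}
\]

The projections $e,e',e''$ are the diagonal units of a copy of $M_3(\R)$ that contains $w$. We identify the projections of this copy with subspaces of $\R^3$. Call a line a \emph{pole} if its orthogonal plane belongs to $\mathcal I$. The line $e$ is a pole. By (5), $\mathcal I$ contains a line $\ell$ with $0<\rho:=\tan\angle(e,\ell)<\infty$.

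Let $k$ be any pole with $\tan\angle(k,\ell)\le\rho$. Choose orthonormal coordinates in which $k$ is spanned by $(1,0,0)$ and $\ell$ by $(1,\alpha,0)$, so that $|\alpha|\le\rho$. The derivations of (4) and (5) are valid in $M_3(\R)$ with $k$ in place of $e$. By (5), $\mathcal I$ contains the lines $(1,0,t)$ with $|t|>2\rho$. Applying (5) again, to $(1,0,3\rho)$, gives the lines $(1,s,0)$ with $|s|>6\rho$. Then (4) gives all lines $(1,s,t)$ with $\max(|s|,|t|)>6\rho$. Consequently $\mathcal I$ contains every line whose angle with $k$ is at least $\arctan 9\rho$.

A plane is the sum of two orthogonal lines. It follows that every line within the angle $\pi/2-\arctan9\rho$ of $k$ is again a pole. This angle is positive and independent of $k$. Moving from $e$ to $\ell$ in finitely many such steps, we find that $\ell$ is a pole. Hence $e+e'+e''=\ell+\ell^\perp\in\mathcal I$. So $e\in\mathcal I$, and therefore $1\in\mathcal I$.
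\end{proof}

\subsection{Coordinatization by Frames}

A \emph{frame} is a finite family $(e_i)$ of orthogonal projections with sum $1$ in which every index $i$ has at least two \emph{twins}, that is, indices $k\ne i$ with $e_k\sim e_i$. Put $A_{ji}=e_jAe_i$. For $i\ne j$, the \emph{move} by $a\in A_{ji}$ replaces $e_i$ and $e_j$ by $\Gamma(e_i,a)$ and $\Gamma(e_j,-a^*)$. By (1) the result is again a frame.

Fix a frame and a valuation $\mu$ in $B$. We regard $B$ as the ring of endomorphisms of the right $B$-module $B$. Put $V(p)=\mu(p)B$ and $V_i=V(e_i)$. Then $V$ preserves order and takes orthogonal sums to direct sums.

\begin{lemma}
For $i\ne j$ and $a\in A_{ji}$ there is a unique $B$-linear map $\sigma_{ji}(a):V_i\to V_j$ such that
\[
V(\Gamma(e_i,a))=\{v+\sigma_{ji}(a)v: v\in V_i\}.
\]
\end{lemma}

\begin{proof}
Put $g=\Gamma(e_i,a)$, so that $V(g)\subseteq V_i\oplus V_j$. The projections $p$ with $V(p)\subseteq V(1-e_i)+V(g)$ form a partial ideal. Lemma 1 applies to it, because $i$ has two twins and at least one of them differs from $j$. Thus $B=V(1-e_i)+V(g)$, and $V(g)$ projects onto $V_i$.

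Now let $v\in V(g)\cap V_j$. The projections $p$ with $\mu(p)v=0$ form a partial ideal. It contains $1-e_j$, and by (1) it contains $\Gamma(e_j,-a^*)$. Lemma 1 gives $v=0$. So the projection $V(g)\to V_i$ is bijective.
\end{proof}

For any $x\in(1-e_i)Ae_i$ and $l\ne i$ we have $\Gamma(e_i,x)\le\Gamma(e_i,e_lx)+(1-e_i-e_l)$. Therefore
\[
V(\Gamma(e_i,x))\subseteq\Bigl\{v+\sum_{l\ne i}\sigma_{li}(e_lx)v:\ v\in V_i\Bigr\}. \tag{6}
\]

\begin{lemma}
There is a ring homomorphism $\Phi:A\to B$ with $\Phi(e_i)=\mu(e_i)$ that induces the maps $\sigma_{ji}$. It agrees with $\mu$ on every graph $\Gamma(e_i,a)$ with $a\in A_{ji}$, $j\neq i$, and on every projection $q\le e_i$.
\end{lemma}

\begin{proof}
\emph{Products.} Let $i,j,k$ be distinct, $a\in A_{ji}$, $b\in A_{kj}$, and $x=a+ba$. Then $x\in\Gamma(e_j,b)Ae_i$. By Lemma 2, applied after the move by $b$, the module $V(\Gamma(e_i,x))$ projects onto $V_i$. Hence (6) is an equality for this $x$. Since $\Gamma(e_i,x)\le e_i+\Gamma(e_j,b)$, we obtain
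\[
\sigma_{ki}(ba)=\sigma_{kj}(b)\,\sigma_{ji}(a). \tag{7}
\]

\emph{Sums.} Let $a,b\in A_{ji}$ with $j\ne i$. Choose a twin $k\ne j$ of $i$ and an equivalence $w\in A_{ki}$. The projection $p=\Gamma(e_i+e_k,a+bw^*)$ dominates
\[
\Gamma(e_i,a),\qquad\Gamma(e_k,bw^*),\qquad\Gamma(e_i,w+a+b).
\]
For the last graph (6) is an equality, because $w+a+b=w+((a+b)w^*)w$ has the form just treated. Using (7), we see that for each $v\in V_i$ the module $V(p)$ contains
\[
v+\sigma_{ji}(a)v,\qquad\sigma_{ki}(w)v+\sigma_{ji}(b)v,\qquad v+\sigma_{ki}(w)v+\sigma_{ji}(a+b)v .
\]
So $u=(\sigma_{ji}(a+b)-\sigma_{ji}(a)-\sigma_{ji}(b))v$ lies in $V(p)\cap V_j$. Let $e_i',e_j'$ result from the move by $a$. Then $p\le e_i'+\Gamma(e_k,e_j'bw^*)$. Since $\mu(e_k)u=0$, Lemma 2 for the new frame gives $u\in V(e_i')$. Lemma 2 for the old frame gives $V(e_i')\cap V_j=0$. Thus $\sigma_{ji}$ is additive.

\emph{Diagonal entries.} Choose a twin $k$ of $i$ and an equivalence $w\in A_{ki}$, and define
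\[
\sigma_{ii}(x)=\sigma_{ik}(xw^*)\,\sigma_{ki}(w),\qquad x\in A_{ii}.
\]
This map is additive. It sends $e_i$ to the identity of $V_i$, because $\Gamma(e_i,w)=\Gamma(e_k,w^*)$. For $j\ne i,k$, $a\in A_{ji}$ and $b\in A_{ij}$, two applications of (7) give
\[
\sigma_{ij}(b)\sigma_{ji}(a)=\sigma_{ij}(b)\sigma_{jk}(aw^*)\sigma_{ki}(w)=\sigma_{ii}(ba).
\]
Take here a second twin for $j$, an equivalence for $a$, and $b=xa^*$. This shows that $\sigma_{ii}$ does not depend on the choice of $k$ and $w$. Given any $j\ne i$, we may therefore choose $k\ne j$. Then the last formula holds, and for $x,y\in A_{ii}$ we also have
\begin{align*}
\sigma_{ji}(a)\sigma_{ii}(x)&=\sigma_{jk}(axw^*)\sigma_{ki}(w)=\sigma_{ji}(ax),\\
\sigma_{ii}(x)\sigma_{ij}(b)&=\sigma_{ik}(xw^*)\sigma_{kj}(wb)=\sigma_{ij}(xb),\\
\sigma_{ii}(y)\sigma_{ii}(x)&=\sigma_{ik}(yxw^*)\sigma_{ki}(w)=\sigma_{ii}(yx).
\end{align*}
The third line uses the second. Hence (7) holds for all indices, and $\Phi(x)=\sum_{i,j}\sigma_{ji}(e_jxe_i)\mu(e_i)$ is a ring homomorphism.

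\emph{Agreement with $\mu$.} For $g=\Gamma(e_i,a)$ with $a\in A_{ji}$ we have $\Phi(g)B=\Phi(e_i+a)B=V(g)$. By (1), likewise $\Phi(1-g)B=V(1-g)$. The idempotents $\Phi(g)$ and $\mu(g)$ have the same range and kernel, so they are equal.

If $q\le e_i$, then $q\le\Gamma(e_i,w(e_i-q))$. Since $V(q)\subseteq V_i$, it is annihilated by $\Phi(w(e_i-q))$. Thus $\Phi(e_i-q)\mu(q)=0$. Exchanging $q$ and $e_i-q$ gives $\Phi(q)\mu(e_i-q)=0$. Together these yield $\mu(q)=\Phi(q)\mu(q)=\Phi(q)$.
\end{proof}

\subsection{Covariance under Change of Frame}

\begin{lemma}
A move does not change $\Phi$. Moreover, for every $x\in(1-e_i)Ae_i$, finitely many moves turn $e_i$ into $\Gamma(e_i,x)$.
\end{lemma}

\begin{proof}
Let $(e_l')$ result from a move at the indices $i,j$, and let $\Phi'$ be its homomorphism. By Lemma 3, $\Phi(e_l')=\mu(e_l')=\Phi'(e_l')$ for all $l$. Let $k\ne i,j$, let $l\ne k$, and let $x\in e_l'Ae_k$. The module $V(\Gamma(e_k,x))$ is the graph of $\Phi'(x)$ over $V_k$. By (6) it lies in the graph of $\Phi(x)$. So $\Phi$ and $\Phi'$ agree on $(1-e_k)Ae_k$.

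If $l$ is a twin of $k$ and $w\in e_l'Ae_k$ is an equivalence, then
\[
\Phi(w^*)=\Phi(w^*)\Phi'(w)\Phi'(w^*)=\Phi(w^*w)\Phi'(w^*)=\Phi'(w^*).
\]
Hence the two maps agree on $e_kAe_k=w^*(e_l'Ae_k)$, on $Ae_k$, and on $Ae_l'=(Ae_k)w^*$. Each of $i,j$ has a twin outside $\{i,j\}$. Therefore $\Phi=\Phi'$.

For the second assertion we insert the components $e_mx$ one at a time. Suppose that $e_i$ has become $g=\Gamma(e_i,y)$, where $y$ is the sum of the components already inserted, and that $e_m$ has not been touched. Put $c=e_mxg$. Then $(g+c)(e_i+y)=e_i+y+e_mx$. So the move by $c$ turns $g$ into $\Gamma(e_i,y+e_mx)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $A$ has a frame, then its projections generate it as a ring, by (3) and the identity $A_{ii}=A_{ik}w$. It therefore suffices to find a frame and to prove that $\Phi=\mu$ on all projections. Applied to the valuation $p\mapsto[p]$, this produces an inverse of $U(A)\to A$.

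In $M_n(\mathcal O)$ we take the diagonal matrix units. Every projection is an orthogonal sum of projections of rank one. Each of these is spanned by a vector with an invertible coordinate, and so has the form $\Gamma(e_i,x)$. Lemmas 3 and 4 complete this case.

Now let $A$ have real rank zero and no irreducible representation of dimension at most two. Perera and R\o rdam [21, Proposition 5.7] prove that such an algebra contains a unital copy of some $M_{n_1}(\C)\oplus\dots\oplus M_{n_r}(\C)$ with all $n_j\ge3$. Its diagonal matrix units form a frame.\footnote{The separable case of their result suffices. By the Amitsur--Levitzki theorem, our hypothesis on representations says that $1$ lies in the ideal generated by the values of the standard polynomial of degree four. Finitely many elements witness this. By repeatedly adjoining approximants of finite spectrum, we can place them in a separable unital C*-subalgebra of real rank zero.}

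Suppose first that $p$ is homotopic to a projection $q\le e_i$. Then $p=u_1qu_1^*$ for a path of unitaries $u_s$ with $u_0=1$. Subdivide the path $u_se_iu_s^*$ so that consecutive projections $f,f'$ satisfy $\|f-f'\|<1$. Then $f'=\Gamma(f,x)$ with $x=(1-f)f'f(ff'f)^{-1}$. By Lemma 4, $u_1e_iu_1^*$ belongs to a frame with the same homomorphism $\Phi$. It dominates $p$, so $\Phi(p)=\mu(p)$ by Lemma 3.

It remains to write an arbitrary projection as an orthogonal sum of such projections. The argument is in the spirit of Zhang's diagonalization theorem [22]. Suppose that $p(e_1+\dots+e_m)p\ge\gamma p$ with $\gamma>0$; for the whole frame this holds with $\gamma=1$. Choose a self-adjoint $h\in pAp$ of finite spectrum with $\|h-pe_mp\|<\gamma/4$. Let $p_m$ be its spectral projection for $[\gamma/2,\infty)$, and put $p'=p-p_m$. Then
\[
p_me_mp_m\ge\tfrac\gamma4\,p_m,\qquad p'(e_1+\dots+e_{m-1})p'\ge\tfrac\gamma4\,p'.
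\]
By induction $p=\sum p_i$, with $p_ie_ip_i$ invertible in $p_iAp_i$. Put $y_s=(e_i+s(1-e_i))p_i$ for $0\le s\le1$. The projections $y_s(y_s^*y_s)^{-1}y_s^*$ join a subprojection of $e_i$ to $p_i$, as required.

Conversely, suppose that $A$ has an irreducible representation of dimension one or two. Both $\C$ and $M_2(\C)$ have valuations in $\Z$. For $M_2(\C)$, assign the values $1$ and $0$ to the two members of each pair of orthogonal lines. Hence $U(A)$ admits a homomorphism to $\Z$. The ring $A$ does not, since it contains $1/2$.
\end{proof}

The hypothesis of real rank zero cannot simply be omitted. In $M_3(C(S^5))$ consider $p(x)=xx^*$, where $x\in S^5\subset\C^3$. The complementary bundle is the non-trivial bundle associated with $SU(3)\to S^5$. It is indecomposable, because complex line bundles on $S^5$ are trivial. So $p$ and $1-p$ are both minimal projections. We may therefore alter the identity valuation by setting $\mu(p)=1$ and $\mu(1-p)=0$. No homomorphism extends this valuation, since $1-p$ generates the unit ideal.

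\subsection{Contexts with Continuous Spectrum}

A ring homomorphism on an infinite-dimensional commutative algebra need not be determined by its values on projections. Contexts with continuous spectrum could therefore carry additional freedom. The canonical commutation relations remove this freedom in every properly infinite algebra. Examples are the factors of type III and $B(H)$ with $\dim H=\infty$. The proof uses commuting combinations of two canonical pairs, an idea taken from the Peres--Mermin square [23].

\begin{theorem}
Let $A$ be a properly infinite von Neumann algebra and $B$ a ring. Let $\phi:A_{sa}\to B$ satisfy $\phi(1)=1$ and be additive and multiplicative on commuting pairs. Then $\phi$ extends uniquely to a ring homomorphism $A\to B$.
\end{theorem}

\begin{proof}
By Theorem 1, a unique homomorphism $\Phi$ agrees with $\phi$ on projections. We regard $B$ as an $A$-bimodule through $\Phi$, and we must show that $\delta=\phi-\Phi$ vanishes on $A_{sa}$. The map $\delta$ is additive on commuting pairs and zero on projections. For a projection $p$ that commutes with $a$,
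\[
\delta(pa)=p\,\delta(a)=\delta(a)\,p. \tag{8}
\]

\emph{Reduction to a corner.} Every self-adjoint matrix over a von Neumann algebra is unitarily equivalent to a diagonal matrix [24, 25]. Since $A\cong M_2(A)$, each $a\in A_{sa}$ commutes with a projection $p$ such that $p\sim1-p\sim1$. We may thus assume $a=pap$ for such a $p$. Write $1-p$ as the sum of a sequence of orthogonal projections equivalent to $p$. Let $e$ be the sum of $p$ and every second term of the sequence. Then $e\sim1-e$, and we may identify
\[
eAe=B(L^2(\R^2))\,\bar\otimes\,pAp,\qquad p=|\xi_0\rangle\langle\xi_0|\otimes1,
\]
where $\xi_0\in C_c^\infty(\R^2)$ is a real unit vector. Put $t=1\otimes a$, so that $a=pt$.

\emph{Intertwining.} For $x\in eAe$ and self-adjoint $h,k\in eAe$ we claim that
\[
xh=kx\quad\Longrightarrow\quad x\,\delta(h)=\delta(k)\,x. \tag{9}
\]
Let $w$ be an equivalence from $e$ to $1-e$. The self-adjoint element $c=h+wkw^*$ commutes with $e$ and $wx$. It therefore commutes with the three projections in the expression (3) for $wx$. By (8), $\delta(c)$ commutes with $wx$, which means that $wx\,\delta(h)=\delta(wkw^*)\,wx$. The case $x=e$, $h=k$ gives $w\,\delta(k)=\delta(wkw^*)\,w$. Combining the two identities and multiplying by $w^*$ proves (9).

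From now on we work in $eAe$ and write $1$ for $e$. For a unitary $u$ put $\Lambda(u)=\delta(\ell(u))$, where $\ell(\exp 2\pi is)=s$ for $0\le s<1$. If $u$ and $v$ commute, then $\ell(u)+\ell(v)-\ell(uv)$ is a projection. If $h$ is bounded and self-adjoint, then $h-\ell(\exp2\pi ih)$ is an integer combination of finitely many spectral projections of $h$. Hence
\[
\Lambda(uv)=\Lambda(u)+\Lambda(v)\ \text{ if } uv=vu,\qquad\Lambda(\exp2\pi ih)=\delta(h). \tag{10}
\]
By (9), $\Lambda$ is equivariant under unitary conjugation, and $\Lambda(u)$ commutes with every element of $eAe$ that commutes with $u$.

\emph{Weak commutators.} Let $Q_1,Q_2$ be the coordinate operators, let $P=(2\pi i)^{-1}\partial_1$, and let $v_j$ be the unitary that replaces $x_j$ by $x_j+1$. For $s\in\{1,t\}$ put $u_s=\exp(2\pi isQ_1)$ and $W_s=\exp(2\pi isQ_1Q_2)$. Then
\[
W_s^*v_2W_s=u_sv_2,\qquad W_s^*PW_s=P+sQ_2,
\]
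where the second identity holds on smooth vector-valued functions of compact support. For real $\xi\in C_c^\infty(\R^2)$ put $\hat\xi=|\xi\rangle\langle\xi_0|\otimes1$. If $h$ is one of the self-adjoint operators $P$, $sQ_2$, $W_s^*PW_s$, then $h\hat\xi$ is everywhere defined and belongs to $eAe$. For fixed $\xi,\eta$ and for $Y\in B$ we can therefore define
\[
\beta(Y,h)=\hat\xi^*\,Y\,(h\hat\eta)-(h\hat\xi)^*\,Y\,\hat\eta .
\]
If $u$ commutes with $R=(h-i)^{-1}$, then $\beta(\Lambda(u),h)=0$. To see this, put $y=(h-i)\hat\eta$ and $z=(h+i)\hat\xi$. Then
\[
\hat\xi^*\Lambda(u)y=z^*R\,\Lambda(u)y=z^*\Lambda(u)Ry=z^*\Lambda(u)\hat\eta,
\]
and the terms containing $i$ cancel because $\Lambda(u)$ commutes with scalars.

Put $Y_s=\Lambda(u_s)$ and $Z=\Lambda(v_2)$. We apply the last observation to the pairs $(u_s,sQ_2)$, $(v_2,P)$ and $(u_sv_2,W_s^*PW_s)$. With (10) this gives
\[
0=\beta(Y_s+Z,\,W_s^*PW_s)=\beta(Y_s,P)+s\,\beta(Z,Q_2).
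\]
Here we used that $s$ commutes with $Z$ and with all the $\hat\xi$. Comparing the cases $s=t$ and $s=1$, we find that $T=Y_t-tY_1$ satisfies $\beta(T,P)=0$. Also, $T$ commutes with multiplication by any bounded Borel function $f$ on $\R^2$. So the biadditive form $T(\xi,\eta)=\hat\xi^*T\hat\eta$ satisfies, for real $f$,
\[
T(\xi,\partial_1\eta)=-T(\partial_1\xi,\eta),\qquad T(f\xi,\eta)=T(\xi,f\eta).
\]

\emph{Conclusion.} Put $\xi_1=v_1\xi_0$ and $g(x_1,x_2)=\int_0^1\xi_0(x_1+r,x_2)^2\,dr$, so that $\partial_1g=\xi_1^2-\xi_0^2$. Choose a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the supports of $g$, $\xi_0$ and $\xi_1$. Then
\[
T(\xi_1,\xi_1)-T(\xi_0,\xi_0)=T(\chi,\partial_1g)=-T(\partial_1\chi,g)=0,
\]
since $\partial_1\chi$ and $g$ have disjoint supports. On the other hand, $v_1^*u_sv_1=\exp(-2\pi is)u_s$. By (10) and $\delta(1)=0$, it follows that $v_1^*Tv_1=T-\delta(t)$. The same difference therefore equals $-p\,\delta(t)\,p=-\delta(a)$. Hence $\delta(a)=0$.
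\end{proof}

\section{Topos-Theoretic Localization and the Gluing of Dynamics}

\subsection{Conceptual Setting}

The mechanism of [1] treats differentiation as an infinitesimal extension of scalars. This is the reason for allowing arbitrary target rings. Let $E$ be a bimodule over the ring $A$, and form the ring $A\oplus E\varepsilon$ with $\varepsilon^2=0$. For a map $D$ from projections to $E$, the assignment $p\mapsto p+(Dp)\varepsilon$ is a valuation exactly when $D1=0$ and
\[
D(p+q)=Dp+Dq,\qquad(Dp)\,q+p\,(Dq)=0\qquad\text{whenever }pq=0. \tag{11}
\]
Each of these conditions involves only one commutative context.

Suppose that $U(A)\to A$ is an isomorphism. Then this valuation extends to a homomorphism. Its first component is the identity, because projections generate $A$. Hence \emph{$D$ extends uniquely to a derivation $\Delta:A\to E$}. Here and below, derivations are additive maps that satisfy the Leibniz rule. No linearity over $\R$ or $\C$ is assumed.

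\subsection{Sheaves of Projections and Classical Connections}

We first apply this principle in the topos of sheaves on a manifold $X$ of positive dimension. Let $\mathcal V$ be a real vector bundle of rank at least three with a positive definite metric. The tangent bundle of a Riemannian four-manifold is an example. Fix a metric connection $\nabla^0$, and use the same symbol for the induced connection on $\mathrm{End}\,\mathcal V$.

\begin{theorem}
Let $D$ assign to each local smooth field of orthogonal projections of $\mathcal V$ a smooth $1$-form with values in the symmetric endomorphisms. Suppose that $D$ commutes with restriction and satisfies $D1=0$ and (11). Then there are a unique smooth endomorphism $\tau$ of $T^*X$ and a unique $\mathfrak{so}(\mathcal V)$-valued $1$-form $\omega$ such that
\[
Dp=(\tau\otimes1)\nabla^0p+[\omega,p].
\]
Every pair $(\tau,\omega)$ occurs.
\end{theorem}

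\begin{proof}
By Theorem 1, $D$ extends uniquely to a derivation on each stalk of $\mathrm{End}\,\mathcal V$. Every germ is a polynomial in germs of projections, and such an identity holds on a neighbourhood. So these extensions form a derivation $\Delta$ of sheaves. For a function $f$, the form $\Delta f$ commutes with all endomorphisms. It is therefore a scalar form $\partial f$.

We claim that $\partial$ annihilates real constants. Suppose that $\partial\lambda\ne0$ at a point $x$. Choose distinct points $x_k\to x$, and bump functions $\chi_k$ with disjoint supports such that $\chi_k=1$ near $x_k$. Choose rational numbers $r_k$ so close to $k\lambda$ that $f=\sum_k(k\lambda-r_k)\chi_k$ is smooth. Near $x_k$ we have $\partial f=k\,\partial\lambda$. So $\partial f$ is unbounded near $x$, which is impossible.

Thus $\partial$ is $\R$-linear, and $\partial=\tau\circ d$ for a unique $\tau$. The derivation $\Delta-(\tau\otimes1)\nabla^0$ is linear over functions. It therefore equals $[\omega,\,\cdot\,]$ for a unique traceless $\omega$. Since each $Dp$ is symmetric, $\omega+\omega^*$ commutes with all projections. Being scalar and traceless, it vanishes. The converse follows from the Leibniz rule.
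\end{proof}

In particular, the rules $D$ with $\tau=1$ correspond bijectively to the metric connections $\nabla^0+\omega$. Linearity over the real numbers is a consequence here, and so is the Leibniz rule for fields that do not commute.

\subsection{The Counit, Quantum Differentials and Quantum Connections}

The categories in [1] are not completely specified, so we must fix them. For $\mathcal A_Q$ we take the unital complex $*$-algebras. For $\mathcal A_C$ we take either the algebras $\C^k$, which we call \emph{discrete contexts}, or the separable commutative unital C*-algebras, which we call \emph{continuous contexts}. Morphisms are unital $*$-homomorphisms. Following [1], let $\mathbf F(A)=\mathrm{Hom}(-,A)$ be the functor of points on $\mathcal A_C$, let $\mathbf L$ be the left adjoint of $\mathbf F$, and put
\[
\mathbf G(A)=\mathbf L\mathbf F(A),\qquad J=\ker\bigl(\mathbf G(A)\to A\bigr),\qquad\Omega_A=J/J^2 .
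\]
Every morphism from a context factors through its image. So $\mathbf G(A)$ is the colimit of the contexts contained in $A$. It can be computed among complex algebras without involution, since that colimit inherits an involution. We write $\Omega_{\C/\Q}$ for the K\"ahler differentials of the field $\C$. This is a complex vector space whose dimension is the cardinality of the continuum.

\begin{theorem}
(a) Let $A$ be a unital C*-algebra of real rank zero with no irreducible representation of dimension one or two. For discrete contexts,
\[
\mathbf G(A)\cong A\otimes_\Q\C,\qquad\Omega_A\cong A\otimes_\C\Omega_{\C/\Q}.
\]
(b) Let $A$ be a properly infinite von Neumann algebra. For continuous contexts,
\[
\mathbf G(A)\cong A\otimes_\R\C\cong A\times A^{op},\qquad\Omega_A=0 .
\]
In both cases $\C$ acts on the second tensor factor of $\mathbf G(A)$, and the counit is $a\otimes\lambda\mapsto\lambda a$.
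\end{theorem}

\begin{proof}
(a) A compatible family of homomorphisms from the discrete contexts to a complex algebra $B$ is the same as a valuation in $B$. By Theorem 1 this is a ring homomorphism $A\to B$, or equivalently a homomorphism of complex algebras $A\otimes_\Q\C\to B$. This identifies $\mathbf G(A)$ and the counit. Now write $A\otimes_\Q\C=A\otimes_\C(\C\otimes_\Q\C)$, and let $I$ be the kernel of the multiplication $\C\otimes_\Q\C\to\C$. Then $J=A\otimes_\C I$ and $J^2=A\otimes_\C I^2$, while $I/I^2=\Omega_{\C/\Q}$.

(b) A compatible family restricts to a map $\phi$ as in Theorem 2. Its extension $\Phi$ fixes real scalars, so it is a homomorphism of real algebras. Conversely, such a homomorphism defines the family $h+ik\mapsto\Phi(h)+i\Phi(k)$. Hence $\mathbf G(A)=A\otimes_\R\C$. The map $a\otimes\lambda\mapsto(\lambda a,\lambda a^*)$ identifies this algebra with $A\times A^{op}$. It identifies $J$ with the second factor, so $J=J^2$.
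\end{proof}

The algebra $A\times A^{op}$ is familiar as the associative envelope of the Jordan structure [26]. There, additivity on non-commuting observables is a hypothesis; in (b) it is derived.

We now determine what $\Omega_A$ measures. A \emph{contextual derivation} with values in a bimodule $E$ is a family of derivations $C\to E$, one for each context $C\subseteq A$, compatible with inclusions. In case (a) there is a canonical example with values in $\Omega_A$, which differentiates the eigenvalues:
\[
d_A\Bigl(\sum\lambda_ip_i\Bigr)=\sum p_i\otimes d\lambda_i .
\]
It is the class in $J/J^2$ of the difference between the two lifts $\sum p_i\otimes\lambda_i$ and $\sum\lambda_ip_i\otimes1$. In case (b) we put $d_A=0$.

For a contextual derivation $D$, a \emph{$D$-connection} on the free module $A^m$, $m\ge1$, is an additive map $\nabla:A^m\to E^m$ such that $\nabla(cv)=(Dc)v+c\nabla v$ whenever $c$ lies in a context.

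\begin{theorem}
In either case of Theorem 4, every contextual derivation has a unique expression
\[
D=\Delta+\theta\circ d_A,
\]
where $\Delta:A\to E$ is a derivation and $\theta:\Omega_A\to E$ is a morphism of bimodules. Every pair $(\Delta,\theta)$ occurs. A $D$-connection on $A^m$ exists if and only if $\theta=0$. In that case the $D$-connections are the maps $\nabla v=\Delta v+v\omega$ with $\omega\in M_m(E)$.
\end{theorem}

\begin{proof}
By Section 3.1, a unique derivation $\Delta$ agrees with $D$ on projections. Put $D'=D-\Delta$ and $\partial\lambda=D'(\lambda1)$. For every projection $p$,
\[
(\partial\lambda)\,p=D'(\lambda p)=p\,(\partial\lambda).
\]
Projections generate $A$, so $\partial$ is a derivation from $\C$ into the centre $\{y\in E: ay=ya\text{ for all }a\in A\}$ of $E$.

In case (a), $\partial$ factors through a unique linear map from $\Omega_{\C/\Q}$ to this centre. Such a map is the same as a bimodule morphism $\theta:\Omega_A\to E$, and the last formula gives $D'=\theta\circ d_A$. In case (b), Theorem 2 applied to $h\mapsto h+(Dh)\varepsilon$ shows that $D'$ vanishes on $A_{sa}$. Also $2i\,\partial i=\partial(-1)=0$. So $D'=0$. The expression is unique because $d_A$ vanishes on projections and its values generate $\Omega_A$. Every pair $(\Delta,\theta)$ plainly defines a contextual derivation.

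Let $\nabla$ be a $D$-connection, and let $\Delta$ act on $A^m$ entrywise. The additive map $\nabla-\Delta$ commutes with left multiplication by projections, so it is left $A$-linear. Hence it has the form $v\mapsto v\omega$. The Leibniz rule then forces $(D'c)v=0$ for all $c$ and $v$, that is, $\theta=0$. The converse is immediate.
\end{proof}

In [1] a quantum connection is a natural transformation from the points of $A$ to those of $\Omega_A$. We interpret it as a contextual derivation with values in $\Omega_A$. The principal example there is the algebra of operators on a Hilbert space $H$, for which the field equation $\mathbf R_\nabla=0$ can now be made explicit.

If $\dim H=\infty$ and continuous contexts are admitted, then $\Omega_A=0$. Every quantum connection is zero, and the field equation imposes no condition.

If $3\le n=\dim H<\infty$, the two kinds of context coincide and $\Omega_A=M_n(\Omega_{\C/\Q})$. Consider the quantum connections that glue, so that $\theta=0$, and that restrict to the K\"ahler differential on scalars. Each differs from the entrywise differential $d$ by a $\C$-linear derivation of $M_n(\C)$, which is inner. So they are the maps $d+[\omega,\,\cdot\,]$, with $\omega\in M_n(\Omega_{\C/\Q})$ traceless and unique. On the complex $M_n(\Omega^\bullet_{\C/\Q})$, the square of such a map is the commutator with the traceless form $d\omega+\omega\wedge\omega$. The field equation is therefore the Maurer--Cartan equation
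\[
d\omega+\omega\wedge\omega=0
\]
for the field extension $\C/\Q$.

\section{Epilogue}

For the algebras of Theorem 1, the commutative contexts and their overlaps determine the entire ring of observables. Even the real numbers need not be postulated, since they are generated by the relations among yes--no propositions. This gives a precise form to the proposal of [1] that representability in $\R$ should not be taken as primitive.

The computation also changes the interpretation of the proposed dynamics. The module $J/J^2$ records arithmetic variations of eigenvalues, and it is the obstruction to the existence of connections. The geometric information lies in the other summand of Theorem 5, namely the global derivations, which Theorem 1 reconstructs from the contexts. Theorem 3 shows that this reconstruction recovers the classical metric connections.

We have not determined the colimit of the continuous contexts of a factor of type II$_1$, where the canonical pairs used in Theorem 2 are unavailable. We have also not treated contexts that fail to be closed under the involution. Finally, Lemma 1 uses a positive definite metric, so the Lorentzian analogue of Theorem 3 would need a further argument.

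\end{document}
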